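\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf On the Constant in the Determinant Formula for One-Dimensional
Elliptic Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the $\zeta$-regularized determinant of an
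elliptic system of any order on a line segment, with any regular boundary
condition. It holds down to Besov regularity $1/2$ of the leading coefficient,
where a quadratic variation term appears. For smooth coefficients it extends to
every boundary condition with polynomially bounded resolvent.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{LT}, Lesch and Tolksdorf proved that an admissible boundary value
problem $L=l_\cB$ for an operator $l=\sum_{k\le n}a_kD^k$ with smooth matrix
coefficients satisfies
\begin{equation}\label{LT}
{\det}_\pi L=\cC(l,\cB)\,\det\cR .
\end{equation}
Here $\cR$ is a finite matrix made from the solutions of $lf=0$. The constant
$\cC(l,\cB)$ is defined as a regularized limit, and for $n\ge2$ they showed that
it depends only on $a_n,a_{n-1}$ and $\cB$. They computed it for a class of second
order operators. Its value in general, and in particular its dependence on $a_n$,
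was left open. Burghelea, Friedlander and Kappeler had found the constant for
periodic conditions \cite{BFK1}, and for operators of even order with separated
conditions whose leading coefficients are identity matrices \cite{BFK3}.

Ratios of determinants are treated in \cite{Fo,KM}, and Scott \cite{Sc} gave
another proof of \eqref{LT}. The later explicit formulas known to us either
specialize \cite{BFK3}, as in \cite{FL}, or concern special classes of order at
most two. The closest ones are for scalar Sturm--Liouville operators with
self-adjoint boundary conditions, whose coefficients admit a Liouville
transformation \cite{GK,FGKS}. There are also formulas for point interactions
\cite{FS}, for metric graphs \cite{HKT}, and for integrable potentials with
Dirichlet conditions \cite{ACF}.

In this paper we determine $\cC(l,\cB)$ in general, and we also enlarge the range
of \eqref{LT} in two directions.

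Theorem \ref{main} gives the constant in closed form for every order $n\ge1$,
every matrix size and every regular boundary condition. These are the boundary
conditions that satisfy Agmon's condition. The lower order coefficients need only
be integrable, and $a_n$ may for instance be H\"older continuous of any exponent
greater than $1/2$. For even $n$ the constant sees $a_n$ only through $a_n(a)$,
$a_n(b)$ and $\int\tr(a_n^{-1}a_{n-1})$. For odd $n$ a holonomy enters as well
(Corollary \ref{deform}).

Theorem \ref{crit} shows that the exponent $1/2$ is sharp in every order $n\ge2$.
At the critical regularity, the determinant of a scalar operator acquires an
explicit factor given by the quadratic variation of $\log a_n$.

Theorem \ref{irr} removes Agmon's condition on $\cB$ when the coefficients are
smooth. It gives the determinant whenever the resolvent is polynomially bounded on
the negative axis. In this generality the constant may depend on the lower order
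coefficients.

We do not deform the operator, so the question raised in \cite[Sec.~3.1]{LT},
whether admissibility survives a deformation, does not arise. Instead we find the
behavior of the characteristic determinant for a large spectral parameter, up to a
factor $1+o(1)$. The tools have a long history. Such asymptotics and the notion of
regularity go back to Birkhoff \cite{Bi}, and the irregular case to Stone
\cite{St}; see \cite{LM,SS} for recent versions. Their use for $\zeta$-functions
follows \cite{LT,KM}. Splitting a system by a Riccati equation is classical
\cite{Co,Wa}. The parallel transport is Kato's \cite{Ka}, and its holonomy is known
to occur in determinants of periodic first order operators \cite{Br}. Smoothing a
coefficient on a scale tied to the frequency is an idea of Colombini, De Giorgi and
Spagnolo \cite{CDS}. What makes rough coefficients accessible here is that the
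smoothing error cancels to first order in a trace.

Two restrictions should be mentioned. For systems of odd order we assume that a
certain spectral projection of $a_n$ is absolutely continuous. Also, for rough
coefficients $\zeta'(0)$ is understood as a derivative from the right.

Section 2 fixes the notation and contains two lemmas. The theorems are stated and
proved in Section 3.

\section{Generalities}

\subsection{Boundary value problems on a line segment}

Let $I=[a,b]$, $n,m\ge1$ and $N=nm$. We study
\[
l=\sum_{k=0}^na_k(x)D^k,\qquad D=-i\frac d{dx},\qquad a_k:I\to M(m,\C),
\]
under two standing assumptions. The first is the following.
\begin{itemize}
\item[(A1)] The coefficients $a_0,\dots,a_{n-1}$ are integrable and $a_n$ is
continuous. No $a_n(x)$ has an eigenvalue in $(-\infty,0]$ if $n$ is even, or in
$\R$ if $n$ is odd.
\end{itemize}
Thus $l$ is elliptic and $\pi$ is a principal angle for its symbol. Other angles
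reduce to this one by a rotation \cite[Sec.~2.3]{LT}.

For even $n$ put $\Gamma=0$. For odd $n$ let $\Gamma(x)$ be the involution which is
$+1$ (resp.\ $-1$) on the generalized eigenspaces of $a_n(x)$ for the eigenvalues
in the lower (resp.\ upper) half plane.
\begin{itemize}
\item[(A2)] $\Gamma$ is absolutely continuous.
\end{itemize}
This is automatic if $n$ is even, if $m=1$, or if $a_n$ is absolutely continuous.

We extend continuous functions on $I$ to $x<a$ by their value at $a$, and measure
the regularity of $a_n$ by
\[
\omega(h)=\int_I|a_n(x)-a_n(x-h)|^2\,dx .
\]
We have $\omega(h)=o(h)$ as $h\to0$ if the continuous function $a_n$ is of bounded
variation, or lies in $H^{1/2}$, or is H\"older continuous of exponent greater than
$1/2$.

Write $\mathbf f=(f,f',\dots,f^{(n-1)})^t$. The boundary condition is
\[
\cB f:=R_a\mathbf f(a)+R_b\mathbf f(b)=0,\qquad R_a,R_b\in M(N,\C),\quad
\operatorname{rank}(R_a,R_b)=N .
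\]
Let $L$ be $l$ acting in $L^1(I,\C^m)$ on $\{f\in W^{n,1}:\cB f=0\}$. If the $a_k$
are square integrable, the realization in $L^2$ has the same root vectors. Let
$\phi(x;z)$ be the matrix with $\mathbf f(x)=\phi(x;z)\mathbf f(a)$ for all
solutions of $(l+z)f=0$, and put
\[
\cR(z)=R_a+R_b\,\phi(b;z),\qquad \cR=\cR(0),\qquad \delta(z)=\det\cR(z).
\]
The function $\delta$ is entire. If $\delta\not\equiv0$, the algebraic multiplicity
of $\lambda$ as an eigenvalue of $L$ is the order of $-\lambda$ as a zero of
$\delta$. This classical fact (cf.\ \cite{Na}) holds because the family
$f\mapsto((l+z)f,\cB f)$ is holomorphically equivalent both to $(L+z)\oplus1$ and
to $1\oplus\cR(z)$.

We regard $N\times N$ matrices as $n\times n$ block matrices, and let $m\times m$
matrices act on $\C^N$ blockwise. Put $z=\mu^n$ and
$S=\diag(1,\mu,\dots,\mu^{n-1})$. For $Z=S^{-1}\mathbf f$ the equation $(l+z)f=0$
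becomes
\begin{equation}\label{sys}
Z'=(\mu H+G)Z .
\end{equation}
The matrix $H$ has identity blocks on the superdiagonal, $-i^na_n^{-1}$ in the
lower left corner, and zeros elsewhere. Only the last block row of $G$ is non-zero,
and its entries are $-i^{n-k}\mu^{k+1-n}a_n^{-1}a_k$, $0\le k<n$. By Gronwall's
inequality, $\delta$ has order at most $1/n$. For every fundamental matrix $Z$ of
\eqref{sys} we have
\begin{equation}\label{delta}
\delta(\mu^n)=\frac{\det\big(R_aSZ(a)+R_bSZ(b)\big)}{\mu^{N(n-1)/2}\,\det Z(a)} .
\end{equation}

\subsection{Regularity of a boundary condition}

Using the principal branch of the logarithm, put
\[
\Lambda=a_n^{-1/n},\qquad \ve_k=i\,e^{i\pi(2k-1)/n}\quad(1\le k\le n),\qquad
v=\prod_{k<k'}(\ve_{k'}-\ve_k).
\]
For $y\in M(m,\C)$ let $F[y]$ be the block Vandermonde matrix with entries
$\ve_k^{\,j}e^{jy}$. Its rows are indexed by $0\le j<n$ and its columns by
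$1\le k\le n$. The $(k,j)$ entry of $F[y]^{-1}$ is $n^{-1}\ve_k^{-j}e^{-jy}$. We
abbreviate $F(x)=F[\log\Lambda(x)]$. Since $\ve_k^n=-i^n$,
\begin{equation}\label{F}
F^{-1}HF=\diag(\ve_k\Lambda),\qquad
\det F=v^m\exp\Big(-\frac{n-1}2\tr\log a_n\Big).
\end{equation}

The eigenvalues of $\Lambda$ have arguments in $(-\pi/n,\pi/n)$. So those of
$\ve_k\Lambda$ have negative real part if $2k\le n$, and positive real part if
$2k\ge n+2$. If $2k=n+1$, then $\ve_k=-i$ and the sign of the real part is given by
$\Gamma$. Hence the spectral projection of $\diag(\ve_k\Lambda(x))$ for the right
half plane is $\Pi(x)=\diag(\Pi_k(x))$, where $\Pi_k$ equals $0$, $1$,
$(1+\Gamma)/2$ in these three cases respectively. We put
\[
p(x)=\frac1n\sum_k\Pi_k(x)=\frac12\Big(1+\frac{\Gamma(x)}n\Big),\qquad \Pi=\Pi(a).
\]

Let $U:I\to M(m,\C)$ solve
\[
U'=\tfrac12\Gamma'\Gamma\,U,\qquad U(a)=1 .
\]
For even $n$ we have $U=1$. For odd $n$, $\Gamma'$ anticommutes with $\Gamma$. In
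both cases it follows that
\begin{equation}\label{U}
U^{-1}\Gamma U=\Gamma(a),\qquad \det U=1,\qquad \tr(p\,U'U^{-1})=0 .
\end{equation}

The maximal minors of the $N\times2N$ matrix $(R_aS,R_bS)$ are monomials in $\mu$.
Let $\varkappa$ be the largest degree of a non-zero one. By the Cauchy--Binet
formula the polynomial
\begin{equation}\label{Delta}
\Delta(\mu)=\det\big(R_aS\,F(a)(1-\Pi)+R_bS\,F(b)U(b)\Pi\big)
\end{equation}
has degree at most $\varkappa$. Let $\Theta$ be its coefficient of
$\mu^\varkappa$. We call $(l,\cB)$ \emph{regular} if $\Theta\ne0$.

This is the usual notion. After row operations we may assume that the $N$ scalar
conditions have orders $k_1,\dots,k_N$, and that the leading parts of the
conditions of equal order are linearly independent. Then $\varkappa=\sum k_i$.
Moreover, $\Theta$ is the determinant of the leading parts, evaluated on the
solutions of $a_n(a)D^nf+f=0$ which decay to the right and those of
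$a_n(b)D^nf+f=0$ which decay to the left. So $\Theta\ne0$ is Birkhoff's condition
on the ray under consideration. It is also Agmon's condition for the boundary
problem \cite{Se}, which is the hypothesis of \cite{LT}.

Finally we put
\begin{equation}\label{J}
J=i\int_I\tr\big(p\,a_n^{-1}a_{n-1}\big)\,dx
-\frac{n-1}2\Big(\tr\big((1-p)\log a_n\big)(a)+\tr\big(p\log a_n\big)(b)\Big)
\end{equation}
and $\tau=\int_I\sum_k\tr(\Pi_k\ve_k\Lambda)\,dx$.

\subsection{The $\zeta$-regularized determinant}

Let $\zeta(s)=\sum\lambda^{-s}$, summed over the non-zero eigenvalues of $L$ with
multiplicity, where $-\pi<\arg\lambda\le\pi$. Suppose that $\zeta$ continues
meromorphically to $\Re s>0$ and that
\[
\zeta(s)=\zeta(0)+s\,\zeta'(0)+o(s),\qquad s\downarrow0,
\]
for some numbers $\zeta(0)$, $\zeta'(0)$. Then we put
${\det}'_\pi L=e^{-\zeta'(0)}$. We put ${\det}_\pi L={\det}'_\pi L$ if $L$ is
invertible, and ${\det}_\pi L=0$ otherwise. If $\zeta$ is holomorphic at $0$, this
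is the standard definition.

\begin{lemma}\label{mellin}
Suppose that $\delta$ has only finitely many zeros in a sector around $\R_+$, and
that for some $\cC\ne0$ and $\rho\in\R$
\[
\delta(z)=\cC^{-1}z^\rho\,e^{\tau z^{1/n}}(1+o(1)),\qquad z\to+\infty .
\]
Let $k_0\ge0$ be the order of $\delta$ at $0$. Then ${\det}'_\pi L$ exists, and
\[
\zeta(0)=\rho-k_0,\qquad {\det}'_\pi L=\cC\,\delta^{(k_0)}(0)/k_0! .
\]
If the error $o(1)$ is $O(z^{-\epsilon})$ with $\epsilon>0$, then $\zeta$ is
holomorphic at $0$.
\end{lemma}

\begin{proof}
Dividing $\delta$ by $z+\lambda$, where $\lambda$ is an eigenvalue, lowers $\rho$
by one and does not change $\cC$. If $\lambda\neq0$, it also removes the term
$\lambda^{-s}=1-s\log\lambda+O(s^2)$ from $\zeta$. So we may assume that $\delta$
has no zero on $[0,\infty)$. Then all eigenvalues satisfy
$|\arg\lambda|\le\pi-\vartheta$ for some $\vartheta>0$.

By Hadamard's theorem $\sum|\lambda|^{-t}<\infty$ for $t>1/n$, and with
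$\beta=\delta'(0)/\delta(0)$
\[
g(z):=\log\delta(z)-\log\delta(0)-\beta z
=\sum_\lambda\big(\log(1+z/\lambda)-z/\lambda\big),\qquad z\ge0 .
\]
For $1<\Re s<2$ we have
\[
\int_0^\infty z^{-s-1}\big(\log(1+z/\lambda)-z/\lambda\big)\,dz
=\frac{\pi\lambda^{-s}}{s\sin\pi s},
\]
and the integral of the absolute value is $O(|\lambda|^{-\Re s})$. Hence we may sum
over $\lambda$ under the integral. For $z\ge1$ write
$\log\delta(z)=\tau z^{1/n}+\rho\log z-\log\cC+r(z)$, with the branch of $\log\cC$
chosen so that $r(z)\to0$. We obtain
\[
\begin{split}
\zeta(s)=\frac{s\sin\pi s}\pi\Big(&\int_0^1z^{-s-1}g\,dz+\frac\tau{s-1/n}
-\frac\beta{s-1}\\
&+\frac\rho{s^2}-\frac{\log\cC+\log\delta(0)}s+\int_1^\infty z^{-s-1}r\,dz\Big).
\end{split}
\]
The first integral is holomorphic for $\Re s<2$. The last one is holomorphic for
$\Re s>0$, and it is $o(1/s)$ as $s\downarrow0$. If $r=O(z^{-\epsilon})$, it is
holomorphic for $\Re s>-\epsilon$. All assertions follow.
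\end{proof}

\subsection{Systems with a large parameter}

For $M\in M(N,\C)$ write $M_{++}=\Pi M\Pi$, $M_{+-}=\Pi M(1-\Pi)$, and so on. Let
$K:I\to M(N,\C)$ be continuous and commute with $\Pi$. Assume that its restrictions
$K_+$ to $\ran\Pi$ and $K_-$ to $\ker\Pi$ have their spectra in the open right and
left half plane, respectively. Fix a closed sector $\Sigma$ around $\R_+$ so narrow
that the same is true of $\mu K_\pm$ for $0\neq\mu\in\Sigma$. From now on
$\mu\to\infty$ in $\Sigma$, and $C,c$ denote positive constants independent of
$\mu$.

The propagators $\Psi_\pm$ of $Y'=\mu K_\pm Y$ satisfy
\begin{equation}\label{dich}
|\Psi_-(x,y)|+|\Psi_+(y,x)|\le C\,e_\mu(x-y)\quad(y\le x),\qquad
e_\mu(x):=e^{-c|\mu||x|}.
\end{equation}
Indeed, by compactness there is a $T$ such that
$|\exp(\mp T\frac{\mu}{|\mu|}K_\pm(y))|\le1/4$ for all $y$ and $\mu$. On intervals
of length at most $T/|\mu|$, the propagator differs by $o(1)$ from the one with
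frozen coefficient, since $K$ is uniformly continuous. Iteration gives
\eqref{dich}.

Let $V=V^\flat+V^\sharp$ be a matrix function on $I$, depending on $\mu$, with
\begin{equation}\label{V}
|V^\flat|\le g\in L^1(I),\qquad \|V^\sharp\|_\infty=o(|\mu|),\qquad
\|V^\sharp\|_2^2=O(|\mu|),
\end{equation}
where $g$ does not depend on $\mu$. Then
$\eta:=\|e_\mu*(g+|V^\sharp|)\|_\infty\to0$, the convolution being taken over $I$.
For $X=X_{-+}$ consider the Riccati equation
\begin{equation}\label{ric}
X'=\mu[K,X]+V_{-+}+V_{--}X-XV_{++}-XV_{+-}X .
\end{equation}
Let $X^0$ solve $(X^0)'=\mu[K,X^0]+V^\sharp_{-+}$ with $X^0(a)=0$, and put
\[
Q=\int_I\tr(V^\sharp_{+-}X^0)\,dx .
\]
By \eqref{dich} and Young's inequality,
\begin{equation}\label{Q}
|X^0|\le C\,e_\mu*|V^\sharp|\le C\eta,\qquad |Q|\le C\|V^\sharp\|_2^2/|\mu| .
\end{equation}

\begin{lemma}\label{split}
For large $\mu$, equation \eqref{ric} has a solution $X=O(\eta)$ with $X(a)=0$. The
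equation with the indices $+$ and $-$ interchanged has a solution
$\tilde X=O(\eta)$ with $\tilde X(b)=0$. The system $Y'=(\mu K+V)Y$ has a
fundamental matrix with
\begin{gather*}
Y(a)=1-\Pi+\tilde X(a)+O(e^{-c|\mu|}),\qquad Y(b)=\Pi+X(b)+O(e^{-c|\mu|}),\\
\det Y(a)^{-1}=\exp\Big(\int_I\tr\big(\Pi(\mu K+V)\big)\,dx+Q+O(\eta)\Big).
\end{gather*}
\end{lemma}

\begin{proof}
The initial value problem for $X$ is equivalent to
\[
X(x)=\int_a^x\Psi_-(x,y)\big(V_{-+}+V_{--}X-XV_{++}-XV_{+-}X\big)(y)\,
\Psi_+(y,x)\,dy .
\]
On the unit ball of the continuous functions, the right hand side has norm and
Lipschitz constant $O(\eta)$. So there is a solution $X=O(\eta)$, and it satisfies
$|X-X^0|\le C\,e_\mu*(g+\eta|V^\sharp|)$. Since $e_\mu$ is even,
\[
\Big|\int_I\tr(V_{+-}X)\,dx-Q\Big|\le C\int_Ig\,|X|+C\int_Ig\,(e_\mu*|V^\sharp|)
+C\eta\,\|e_\mu\|_1\|V^\sharp\|_2^2=O(\eta).
\]
The function $\tilde X$ is obtained in the same way, integrating from $b$.

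Define $\Phi_+$ on $\ran\Pi$ and $\Phi_-$ on $\ker\Pi$ by
\begin{align*}
\Phi_+'&=(\mu K_++V_{++}+V_{+-}X)\Phi_+,&\Phi_+(b)&=1,\\
\Phi_-'&=(\mu K_-+V_{--}+V_{-+}\tilde X)\Phi_-,&\Phi_-(a)&=1,
\end{align*}
and extend each by zero on the complementary space. The Riccati equations say that
$Y=(1+\tilde X)\Phi_-+(1+X)\Phi_+$ solves the system. As
$\|V\|_1=O(|\mu|^{1/2})$, Gronwall's inequality and \eqref{dich} show that
$\Phi_+(a)$ and $\Phi_-(b)$ are exponentially small. This gives the values $Y(a)$
and $Y(b)$. The matrix $Y(a)$ is block triangular with diagonal blocks $1$ and
$\Phi_+(a)$. Liouville's formula for $\det\Phi_+(a)$ completes the proof.
\end{proof}

\section{Main results}

\subsection{Regular boundary conditions}

Put $u=U^{-1}(\log\Lambda)U$ and
\[
\sigma(h)=\sup_{0<t\le h}\int_I|u(x)-u(x-t)|^2\,dx .
\]
The logarithm is Lipschitz on the compact set $a_n(I)$, and $U$ is absolutely
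continuous. Hence $\omega(h)=O(h)$ implies $\sigma(h)=O(h)$, and likewise with $o$
in place of $O$.

\begin{prop}\label{asym}
Assume that $\omega(h)=O(h)$. Then \eqref{sys} has a fundamental matrix $Z$ with
\[
Z(a)\to F(a)(1-\Pi),\qquad Z(b)\to F(b)U(b)\Pi,
\]
such that
\begin{equation}\label{key}
\delta(\mu^n)=v^{-m}\mu^{-N(n-1)/2}\,e^{\tau\mu-J+\cE(\mu)+o(1)}\,
\det\big(R_aSZ(a)+R_bSZ(b)\big),
\end{equation}
where $|\cE(\mu)|\le C|\mu|\,\sigma(1/|\mu|)$. The last determinant in \eqref{key}
equals $(\Theta+o(1))\mu^\varkappa$.
\end{prop}

\begin{proof}
Let $h=1/|\mu|$ and
\[
u_h(x)=\frac1h\int_0^hu(x-t)\,dt,\qquad w=u_h-u,\qquad F_h=F[u_h].
\]
By \eqref{U}, $u$ and $u_h$ commute with $\Gamma(a)$. Moreover $u_h(a)=u(a)$, and
\begin{equation}\label{moll}
\|w\|_\infty+h\|u_h'\|_\infty\to0,\qquad
\|w\|_2^2+h^2\|u_h'\|_2^2\le2\sigma(h).
\end{equation}

Put $K=\diag(\ve_ke^u)$ and $M=F[u]^{-1}F_h=1+O(|w|)$. The matrix $K$ has the
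properties required in Section 2.4, and $U^{-1}HU=F[u]KF[u]^{-1}$ by \eqref{F}. So
the substitution $Z=UF_hY$ turns \eqref{sys} into $Y'=(\mu K+V^\flat+V^\sharp)Y$
with
\begin{equation}\label{Vs}
V^\flat=F_h^{-1}U^{-1}(GU-U')F_h,\qquad
V^\sharp=\mu(M^{-1}KM-K)-F_h^{-1}F_h' .
\end{equation}
We have $|V^\sharp|\le C(|\mu||w|+|u_h'|)$. Thus \eqref{V} holds, and
$\|V^\sharp\|_2^2\le C|\mu|^2\sigma(h)$. Let $Y$ be given by Lemma \ref{split}. The
limits of $Z(a)$ and $Z(b)$ are then as stated, because $UF[u]=FU$. The last
assertion of the proposition follows from them by the Cauchy--Binet formula.

It remains to compute $\int\tr(\Pi V)$. The blocks of $\Pi$ commute with $u_h$. So
the formula for $F[y]^{-1}$ gives, for any $g_0,\dots,g_{n-1}\in M(m,\C)$,
\begin{equation}\label{trace}
\tr\big(\Pi F_h^{-1}\diag(g_j)F_h\big)=\sum_j\tr\big(p(a)g_j\big).
\end{equation}
Up to a term of $L^1$-norm $O(1/|\mu|)$ we have
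$G=\diag(0,\dots,0,-ia_n^{-1}a_{n-1})$. Since $Up(a)U^{-1}=p$, we get from
\eqref{trace} and \eqref{U}
\begin{equation}\label{t1}
\int_I\tr(\Pi V^\flat)\,dx=-i\int_I\tr(p\,a_n^{-1}a_{n-1})\,dx+O(1/|\mu|).
\end{equation}

Next, $F_h'=\diag(g_j)F_h$ with
\[
g_j=(e^{ju_h})'e^{-ju_h}=j\int_0^1e^{tju_h}u_h'\,e^{-tju_h}\,dt .
\]
Hence $\tr(p(a)g_j)=j\tr(p(a)u_h')$, and \eqref{trace} gives
\begin{equation}\label{t2}
\int_I\tr(\Pi F_h^{-1}F_h')\,dx=\frac{n(n-1)}2\Big[\tr(p(a)u_h)\Big]_a^b
=-\frac{n-1}2\Big[\tr(p\log a_n)\Big]_a^b+o(1).
\end{equation}

Finally we define
\begin{equation}\label{E}
\cE(\mu)=\mu\int_I\tr\big(\Pi(M^{-1}KM-K)\big)\,dx+Q .
\end{equation}
Here $M^{-1}KM-K=[K,M-1]+O(|w|^2)$. The commutator does not contribute to the
trace, because $\Pi$ commutes with $K$. Therefore \eqref{moll} and \eqref{Q} give
$|\cE|\le C|\mu|\sigma(h)$.

We have $\int\tr(\Pi K)=\tau$ and $\det Z(a)=\det F(a)\det Y(a)$. Inserting
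\eqref{F}, Lemma \ref{split} and \eqref{t1}--\eqref{E} into \eqref{delta} yields
\eqref{key}.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(A1)}, {\rm(A2)} and $\omega(h)=o(h)$, and let $(l,\cB)$ be regular.
Then the $\zeta$-regularized determinant of $L$ exists, and
\begin{equation}\label{formula}
{\det}_\pi L=\cC(l,\cB)\det\cR,\qquad \cC(l,\cB)=\frac{v^m\,e^J}\Theta ,
\end{equation}
with $\Theta$ and $J$ given by \eqref{Delta} and \eqref{J}. If $k_0\ge0$ is the
algebraic multiplicity of $0$ as an eigenvalue of $L$, then
\begin{equation}\label{zero}
\zeta(0)+k_0=\frac\varkappa n-\frac{m(n-1)}2,\qquad
{\det}'_\pi L=\cC(l,\cB)\,\frac{\delta^{(k_0)}(0)}{k_0!}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\sigma(h)=o(h)$, we have $\cE\to0$. By Proposition \ref{asym},
\[
\delta(\mu^n)=\Theta\,v^{-m}e^{-J}\,\mu^{\varkappa-N(n-1)/2}\,e^{\tau\mu}(1+o(1))
\]
in $\Sigma$. Now apply Lemma \ref{mellin}.
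\end{proof}

Suppose that $a_n$ is H\"older continuous of exponent greater than $1/2$, and that
$a_0,\dots,a_{n-1},\Gamma'\in L^r$ for some $r>1$. Then $u$ is H\"older continuous,
$\sigma(h)=O(h^{1+\epsilon})$ and $\eta=O(|\mu|^{-\epsilon})$ for some
$\epsilon>0$. All errors above are then bounded by a negative power of $|\mu|$, so
$\zeta$ is holomorphic at $0$. In particular, for smooth coefficients
\eqref{formula} evaluates the constant of \cite{LT}.

The theorem also applies to finite metric graphs, and to leading coefficients with
finitely many jumps. One rescales the pieces to $I$ and treats them as the
components of one system. The transmission conditions become a non-separated
boundary condition, whose regularity has to be checked.

We can now describe how the constant depends on the leading coefficient.

\begin{cor}\label{deform}
Let $l_0,l_1$ satisfy {\rm(A1)}, {\rm(A2)} and $\omega(h)=o(h)$, and let their
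leading coefficients agree at $a$ and at $b$. Then $(l_0,\cB)$ is regular if and
only if $(l_1,\cB)$ is. In that case
\[
\frac{\cC(l_1,\cB)}{\cC(l_0,\cB)}=e^{J_1-J_0}\,
\det\Big(U_1(b)^{-1}U_0(b)\big|_{\ker(\Gamma(a)-1)}\Big).
\]
The last factor is $1$ if $n$ is even or $m=1$.
\end{cor}

\begin{proof}
By \eqref{U}, $W=U_1(b)^{-1}U_0(b)$ commutes with $\Gamma(a)$, and $\det W=1$.
Hence $\Delta_0=\Delta_1\det(1-\Pi+W\Pi)$. Only the block with $2k=n+1$ can
contribute to the last determinant.
\end{proof}

We look at three special cases.
\begin{enumerate}
\item Let $n$ be even, and write $(\det a_n)^t=\exp(t\tr\log a_n)$. Then
\[
\cC(l,\cB)=\frac{v^m}\Theta\,(\det a_n(a))^{-\frac{n-1}4}
(\det a_n(b))^{-\frac{n-1}4}
\exp\Big(\frac i2\int_I\tr(a_n^{-1}a_{n-1})\,dx\Big).
\]
For the separated conditions of \cite{BFK3}, of total orders $\varkappa_a$ at $a$
and $\varkappa_b$ at $b$, $\Theta$ is a constant times
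$\det\Lambda(a)^{\varkappa_a}\det\Lambda(b)^{\varkappa_b}$. This gives the
exponents $\varkappa_a/n-(n-1)/4$ and $\varkappa_b/n-(n-1)/4$ found there.

\item Let $n=2$, $a_1=0$ and $R_b=-R_a=1$, but allow $a_2(a)\ne a_2(b)$. Then
$v=2$ and $\Delta=(-\mu)^m\det(\Lambda(a)+\Lambda(b))$. If this does not vanish,
\[
\cC(l,\cB)=(-2)^m\,
\frac{(\det a_2(a))^{-1/4}(\det a_2(b))^{-1/4}}
{\det\big(a_2(a)^{-1/2}+a_2(b)^{-1/2}\big)} .
\]
So in general the constant is not a product of contributions from the two
endpoints.

\item Let $n$ be odd and $m=2$. Let $\varphi$ be a smooth real function which is
$0$ near $a$ and $2\pi$ near $b$. Fix $t\in\R$ and put
$\xi(x)=(\cos t,\,e^{i\varphi(x)}\sin t)^t$ and $\Gamma=2\xi\xi^*-1$. Consider
$l_1=-i\Gamma(x)D^n$ and $l_0=-i\Gamma(a)D^n$. Then $U_0=1$ and
$U_1(x)\xi(a)=e^{-i\varphi(x)\sin^2t}\xi(x)$. For every regular $\cB$ we obtain
\[
\cC(l_1,\cB)=e^{2\pi i\sin^2t}\,\cC(l_0,\cB).
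\]
The two operators coincide near both endpoints, and $a_{n-1}=0$. Thus the holonomy
cannot be omitted.
\end{enumerate}

\subsection{Leading coefficients of critical regularity}

We now show that $\omega(h)=o(h)$ cannot be weakened to $\omega(h)=O(h)$, and we
compute the correction. Quadratic variation is meant in the sense of \cite{RV}.

\begin{theorem}\label{crit}
Let $m=1$. Assume {\rm(A1)} and $\omega(h)=O(h)$, and let $(l,\cB)$ be regular.
Suppose that the measures
\[
h^{-1}\big(\log a_n(x)-\log a_n(x-h)\big)^2\,dx
\]
converge weakly on $I$ to a complex measure $\nu$ as $h\downarrow0$. Then
\eqref{formula} and \eqref{zero} hold with
\[
\cC(l,\cB)=\frac{v\,e^J}\Theta\,e^{-\gamma_n\nu(I)},\qquad
\gamma_n=\frac1{8n^2}\sum_{j=1}^{n-1}\frac{\min(j,n-j)}{\sin^2(\pi j/n)} .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{asym}, $\cE$ is bounded in $\Sigma$, so $\delta(\mu^n)\ne0$ for
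large $\mu\in\Sigma$. By Lemma \ref{mellin} it suffices to show that
$\cE(\mu)\to\gamma_n\nu(I)$ as $\mu\to+\infty$.

Here $U=1$ and $u=-\frac1n\log a_n$. Put $\cN=F[0]^{-1}\diag(j)F[0]$. Then
$M=e^{w\cN}$ and $F_h^{-1}F_h'=u_h'\cN$. For $k\ne k'$ we have
$\cN_{kk'}=(\ve_{k'}/\ve_k-1)^{-1}$, and hence
\begin{equation}\label{NN}
\cN_{kk'}\cN_{k'k}=|\ve_k-\ve_{k'}|^{-2}.
\end{equation}
We expand
\[
M^{-1}KM-K=w[K,\cN]+\tfrac12w^2[[K,\cN],\cN]+O(|w|^3).
\]
By \eqref{moll}, $\mu\int|w|^3\to0$ and $\|\mu w^2\|_2=o(\mu^{1/2})$. So with an
error $o(1)$ we may drop the cubic term in the first summand of \eqref{E}. We may
also replace $V^\sharp$ by $\mu w[K,\cN]-u_h'\cN$ in $Q$, since $Q$ is the
restriction to the diagonal of a bilinear form of norm $O(1/\mu)$ on $L^2$.

Consider a pair $(k,k')$ with $\Pi_k=1$ and $\Pi_{k'}=0$. Put
$\lambda=(\ve_k-\ve_{k'})e^u$, so that $\Re\lambda\ge c$. After the replacement,
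\[
V^\sharp_{kk'}=\cN_{kk'}(\mu\lambda w-u_h'),\qquad X^0_{k'k}=-\cN_{k'k}\,\chi,
\]
where $\chi'=-\mu\lambda\chi+\mu\lambda w+u_h'$ and $\chi(a)=0$. Furthermore
\[
\tfrac12\tr\big(\Pi[[K,\cN],\cN]\big)=\sum_{(k,k')}\lambda\,\cN_{kk'}\cN_{k'k},
\]
because the terms with $\Pi_k=\Pi_{k'}=1$ cancel. Therefore
\begin{equation}\label{Esum}
\cE=\sum_{(k,k')}\cN_{kk'}\cN_{k'k}
\int_I\big(\mu\lambda w^2-(\mu\lambda w-u_h')\chi\big)\,dx+o(1).
\end{equation}
Put $\psi=\chi-w$. Then $u_h'=\chi'+\mu\lambda\psi$, and the integrand in
\eqref{Esum} equals $\chi\chi'+\mu\lambda\psi^2$. The first term integrates to
$\chi(b)^2/2$, which tends to $0$ by \eqref{Q}.

To treat the second term, note that $y=u-\psi=u_h-\chi$ solves
$y'=\mu\lambda(u-y)$ with $y(a)=u(a)$. Writing $d_t(x)=u(x)-u(x-t/\mu)$, we get
\[
\psi(x)=\int_0^\infty\kappa_\mu(x,t)\,d_t(x)\,dt,\qquad
\kappa_\mu(x,t)=\lambda(x-t/\mu)\exp\Big(-\int_0^t\lambda(x-r/\mu)\,dr\Big).
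\]
Here $|\kappa_\mu|\le Ce^{-ct}$, and for fixed $t$ we have
$\kappa_\mu\to\lambda e^{-t\lambda}$ uniformly in $x$. Also
$\mu\|d_t\|_2^2\le Ct$ for all $t>0$. For $t<t'$,
\[
2\,d_t(x)\,d_{t'}(x)=d_t(x)^2+d_{t'}(x)^2-d_{t'-t}(x-t/\mu)^2 .
\]
The shift by $t/\mu$ does not affect weak limits, since $u$ and the test functions
are uniformly continuous. Hence $\mu\,d_td_{t'}\,dx$ converges weakly to
$\min(t,t')\,\nu/n^2$. By dominated convergence in $(t,t')$,
\[
\mu\int_I\lambda\psi^2\,dx\longrightarrow\frac1{n^2}\int_I\lambda^3
\int_0^\infty\!\!\int_0^\infty e^{-\lambda(t+t')}\min(t,t')\,dt\,dt'\,d\nu
=\frac{\nu(I)}{2n^2}.
\]

The indices $k$ with $\Pi_k=1$ form an interval of length $\lfloor n/2\rfloor$ or
$\lceil n/2\rceil$. So exactly $\min(j,n-j)$ of our pairs satisfy
$k'-k\equiv j\pmod n$. For these pairs $|\ve_k-\ve_{k'}|^2=4\sin^2(\pi j/n)$. Now
\eqref{NN} and \eqref{Esum} give the claim.
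\end{proof}

\noindent{\bf Example.}
Let $I=[0,T]$ and let $B$ be a standard Brownian motion. Put $a_n=e^B$ for even $n$
and $a_n=ie^B$ for odd $n$. It is well known that almost surely the assumptions on
$a_n$ hold with $\nu=dx$. We recall the argument. The random variable
$h^{-1}\int_0^t(B(x)-B(x-h))^2dx$ has mean $t+O(h)$ and variance $O(h)$. So it
tends to $t$ almost surely along $h_j=j^{-2}$. For $h_{j+1}\le h\le h_j$ the
increments of $B$ over $h$ and over $h_j$ differ by $O(h^{3/5})$, because $B$ is
H\"older continuous of exponent $2/5$. This gives convergence as $h\downarrow0$,
simultaneously for all rational $t$ and for $t=T$, which suffices.

Since $\gamma_n>0$ for $n\ge2$, formula \eqref{formula} fails for these
coefficients, although they are H\"older continuous of every exponent below $1/2$.
For instance $\gamma_2=1/32$, and with Dirichlet conditions
\[
{\det}_\pi\Big(-e^{B(x)}\frac{d^2}{dx^2}\Big)
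=2T\exp\Big(-\frac{B(T)}4-\frac T{32}\Big)\qquad\text{almost surely.}
\]

\subsection{Irregular boundary conditions}

In this subsection all coefficients are smooth, $L$ acts in $L^2$, and $\cB$ is
arbitrary. No smoothing is needed, so we take $u_h=u$ in \eqref{Vs}. Then $M=1$,
and $V=V^\flat+V^\sharp$ is a polynomial in $1/\mu$ with smooth coefficients.

Equation \eqref{ric} has a unique formal solution
$X_\infty=\sum_{j\ge1}X_j(x)\mu^{-j}$. Indeed, comparing powers of $\mu$ gives
$[K,X_1]=-V_{-+}|_{\mu=\infty}$, and expresses $[K,X_{j+1}]$ through $X_j'$ and
$X_1,\dots,X_j$. These linear equations are uniquely solvable, because $K_+$ and
$K_-$ have disjoint spectra. Define $\tilde X_\infty$ in the same way, with $+$ and
$-$ interchanged, and put
\[
\Delta_\infty(\mu)=\det\Big(R_aS\,F(a)\big(1-\Pi+\tilde X_\infty(a)\big)
+R_bS\,F(b)U(b)\big(\Pi+X_\infty(b)\big)\Big).
\]
This is a formal Laurent series in $1/\mu$. Each of its coefficients is obtained by
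linear algebra from $U(b)$ and finitely many derivatives of the $a_k$ at the two
endpoints. Its coefficient of $\mu^\varkappa$ is $\Theta$.

\begin{theorem}\label{irr}
Let the coefficients be smooth and satisfy {\rm(A1)}.
\begin{itemize}
\item[\rm(i)] If $\Delta_\infty\ne0$, let $\Theta_\infty\mu^{\varkappa_\infty}$ be
its leading term. Then $\zeta$ is holomorphic at $0$, and \eqref{formula} and
\eqref{zero} hold with $\Theta_\infty,\varkappa_\infty$ in place of
$\Theta,\varkappa$.
\item[\rm(ii)] If $\Delta_\infty=0$, then $z^{-r}\|(L+z)^{-1}\|\to\infty$ as
$z\to+\infty$, for every $r$. Here the norm is understood to be $\infty$ if $L+z$
is not invertible.
\end{itemize}
In particular, {\rm(i)} applies whenever the resolvent of $L$ is polynomially
bounded along some sequence tending to $-\infty$.
\end{theorem}

\begin{proof}
We repeat the proof of Proposition \ref{asym} with $u_h=u$. Now $V$ is bounded, so
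$\eta$ and $Q$ are $O(1/|\mu|)$, and \eqref{t2} holds without error term. Hence
\eqref{key} holds with $\cE+o(1)$ replaced by $O(1/|\mu|)$.

Let $X$ be the solution from Lemma \ref{split} and put
$E=X-\sum_{j\le r}X_j\mu^{-j}$. The truncated series solves \eqref{ric} up to
$O(|\mu|^{-r})$. Therefore
\[
\big|E'-\mu[K,E]\big|\le C|E|+C|\mu|^{-r},\qquad E(a)=O(1).
\]
By \eqref{dich} and Gronwall's inequality, $E(b)=O(|\mu|^{-r-1})$. Thus $X(b)$ has
the asymptotic expansion $X_\infty(b)$. Likewise $\tilde X(a)$ has the expansion
$\tilde X_\infty(a)$. So the determinant of
\[
\mathcal M=R_aSZ(a)+R_bSZ(b)
\]
has the asymptotic expansion $\Delta_\infty$ in $\Sigma$. In case (i) the assertion
now follows from Lemma \ref{mellin}.

In case (ii), $\det\mathcal M=O(\mu^{-\infty})$. So there are unit vectors
$\xi=\xi(\mu)$ with $\mathcal M\xi=O(\mu^{-\infty})$. Let $f$ be the solution of
$(l+z)f=0$ with $\mathbf f=SZ\xi$. Then $\cB f=O(z^{-\infty})$. The limits of
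$Z(a)$ and $Z(b)$ show that $|\mathbf f(a)|+|\mathbf f(b)|\ge c$, and hence
$\|f\|_{H^n}\ge c$. The equation and the interpolation inequality give
$\|f\|_{H^n}\le Cz\|f\|_2$. Thus $\|f\|_2\ge c/z$.

Since $(R_a,R_b)$ has rank $N$, there is a polynomial $f_0$ of degree less than
$2n$, depending linearly on $\cB f$, with $\cB f_0=\cB f$. Then $f-f_0$ lies in the
domain of $L$. For large $z$ its norm is at least $c/(2z)$, while
$(L+z)(f-f_0)=-(l+z)f_0=O(z^{-\infty})$. This proves (ii).
\end{proof}

\noindent{\bf Example.}
Let $l=D^2+q(x)$, $R_b=1$ and
$R_a=\left(\begin{smallmatrix}A_1&0\\A_2&A_3\end{smallmatrix}\right)$. Then $v=2$
and $J=0$. The formal growing and decaying solutions satisfy $f'=\pm w_\pm f$,
where $\pm w_\pm'+w_\pm^2=\mu^2+q$. This gives
$w_\pm=\mu+q/(2\mu)+O(\mu^{-2})$, and
\[
\Delta_\infty=\big(1+O(1/\mu)\big)\det\big(w_+(b)A_1-A_2+A_3w_-(a)\big).
\]

For $m=1$ and the conditions $f(b)=-f(a)$, $f'(b)=f'(a)$ we find
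\[
\cC(l,\cB)=\frac4{q(b)-q(a)},\qquad\text{provided that }q(a)\ne q(b).
\]
For $m=2$, scalar $q$, $A_1=1$,
$A_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$A_3=\diag(0,-1)$ we find
\[
\cC(l,\cB)=\frac8{q(b)-q(a)-2},\qquad\text{provided that }q(b)-q(a)\ne2 .
\]
In the second case $\Delta=-1$, whereas $\varkappa=2$. The Laurent polynomial in
the example of \cite[Sec.~3.1]{LT} is $(2\mu)^{-m}\Delta(\mu)$. The condition used
there, that it does not vanish identically, is therefore weaker than regularity,
and it does not by itself make the constant independent of $q$.

\begin{small}
\begin{thebibliography}{FGKS}

\bibitem[ACF]{ACF} {\sc C. L. Aldana, J.-B. Caillau and P. Freitas:}
{\it Maximal determinants of Schr\"odinger operators on bounded intervals.}
arXiv:1909.05786

\bibitem[Bi]{Bi} {\sc G. D. Birkhoff:}
{\it Boundary value and expansion problems of ordinary linear differential
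equations.} Trans. Amer. Math. Soc. {\bf 9} (1908), 373--395

\bibitem[Br]{Br} {\sc M. Braverman:}
{\it The Berry phase and the phase of the determinant.} arXiv:1310.6332

\bibitem[BFK1]{BFK1} {\sc D. Burghelea, L. Friedlander and T. Kappeler:}
{\it On the determinant of elliptic differential and finite difference operators in
vector bundles over $S^1$.} Commun. Math. Phys. {\bf 138} (1991), 1--18

\bibitem[BFK3]{BFK3} {\sc D. Burghelea, L. Friedlander and T. Kappeler:}
{\it On the determinant of elliptic boundary value problems on a line segment.}
Proc. Amer. Math. Soc. {\bf 123} (1995), 3027--3038

\bibitem[CDS]{CDS} {\sc F. Colombini, E. De Giorgi and S. Spagnolo:}
{\it Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que
du temps.} Ann. Scuola Norm. Sup. Pisa (4) {\bf 6} (1979), 511--559

\bibitem[Co]{Co} {\sc W. A. Coppel:}
{\it Dichotomies in stability theory.} Lecture Notes in Math. 629, Springer, 1978

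\bibitem[Fo]{Fo} {\sc R. Forman:}
{\it Determinants, finite-difference operators and boundary value problems.}
Commun. Math. Phys. {\bf 147} (1992), 485--526

\bibitem[FL]{FL} {\sc P. Freitas and J. Lipovsk\'y:}
{\it The determinant of one-dimensional polyharmonic operators of arbitrary order.}
arXiv:2001.04703

\bibitem[FGKS]{FGKS} {\sc G. Fucci, F. Gesztesy, K. Kirsten and J. Stanfill:}
{\it Spectral $\zeta$-functions and $\zeta$-regularized functional determinants for
regular Sturm--Liouville operators.} Res. Math. Sci. {\bf 8} (2021), No. 61

\bibitem[FS]{FS} {\sc G. Fucci and J. Stanfill:}
{\it The spectral $\zeta$-function of Sturm--Liouville operators with $N$
generalized point potentials.} arXiv:2609.19322

\bibitem[GK]{GK} {\sc F. Gesztesy and K. Kirsten:}
{\it Effective computation of traces, determinants, and $\zeta$-functions for
Sturm--Liouville operators.} J. Funct. Anal. {\bf 276} (2019), 520--562

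\bibitem[HKT]{HKT} {\sc J. M. Harrison, K. Kirsten and C. Texier:}
{\it Spectral determinants and zeta functions of Schr\"odinger operators on metric
graphs.} arXiv:1111.0643

\bibitem[Ka]{Ka} {\sc T. Kato:}
{\it On the adiabatic theorem of quantum mechanics.}
J. Phys. Soc. Japan {\bf 5} (1950), 435--439

\bibitem[KM]{KM} {\sc K. Kirsten and A. J. McKane:}
{\it Functional determinants by contour integration methods.}
Ann. Physics {\bf 308} (2003), 502--527

\bibitem[LT]{LT} {\sc M. Lesch and J. Tolksdorf:}
{\it On the determinant of one-dimensional elliptic boundary value problems.}
Commun. Math. Phys. {\bf 193} (1998), 643--660; arXiv:dg-ga/9707022

\bibitem[LM]{LM} {\sc A. A. Lunyov and M. M. Malamud:}
{\it On the completeness and Riesz basis property of root subspaces of boundary
value problems for first order systems and applications.} arXiv:1401.2574

\bibitem[Na]{Na} {\sc M. A. Naimark:}
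{\it Linear differential operators, Part I.} Ungar, New York, 1967

\bibitem[RV]{RV} {\sc F. Russo and P. Vallois:}
{\it The generalized covariation process and It\^o formula.}
Stochastic Process. Appl. {\bf 59} (1995), 81--104

\bibitem[SS]{SS} {\sc A. Savchuk and A. Shkalikov:}
{\it Asymptotic formulas for fundamental system of solutions of high order ordinary
differential equations with coefficients -- distributions.} arXiv:1704.02736

\bibitem[Sc]{Sc} {\sc S. Scott:}
{\it Zeta determinants on manifolds with boundary.}
J. Funct. Anal. {\bf 192} (2002), 112--185

\bibitem[Se]{Se} {\sc R. Seeley:}
{\it The resolvent of an elliptic boundary problem.}
Amer. J. Math. {\bf 91} (1969), 889--920

\bibitem[St]{St} {\sc M. H. Stone:}
{\it Irregular differential systems of order two and the related expansion
problems.} Trans. Amer. Math. Soc. {\bf 29} (1927), 23--53

\bibitem[Wa]{Wa} {\sc W. Wasow:}
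{\it Asymptotic expansions for ordinary differential equations.}
Interscience, New York, 1965

\end{thebibliography}
\end{small}
\end{document}
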